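\documentclass[leqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\s{\mathbb{S}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Hess{\operatorname{Hess}}
\def\dv{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of the self-shrinking Clifford torus]{Elementary proofs of the rigidity of the Clifford torus \\ as a Lagrangian self-shrinker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C42, 53E10; Secondary 53D12}

\keywords{Clifford torus, self-shrinkers, Lagrangian surfaces, second derivative test.}


\begin{abstract}
We give short, self-contained proofs of the three characterizations of the Clifford torus among compact Lagrangian self-shrinkers in $\C^2$ due to Castro and Lerma. The pinching theorem, in the sharp form obtained by Li and Wang, is reduced to the second derivative test at a point farthest from the origin.
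\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:M^n\to\R^m$ be an immersion with second fundamental form $\sigma$ and mean curvature vector $H={\rm trace}\,\sigma$. One calls $\phi$ a {\em self-shrinker} when
\begin{equation}\label{self}
H=-\phi^\bot,
\end{equation}
$\phi^\bot$ being the normal part of the position vector. Such immersions move by homotheties under the mean curvature flow and, by the work of Huisken \cite{Hu90}, they model its type-1 singularities. Throughout, $M$ is connected and has no boundary.

There are many compact {\em Lagrangian} self-shrinkers in $\C^2$, among them the products of Abresch-Langer curves \cite{AL86} and the tori of Anciaux \cite{An06} and of Lee and Wang \cite{LW10}. The simplest is the product $\s^1\times\s^1$ of two unit circles. We say that $\phi$ {\em is the Clifford torus} if, after a unitary transformation of $\C^2$, it is a finite covering of $\s^1\times\s^1$; in particular $M$ is then a torus. Castro and Lerma \cite[Theorems 1.1--1.3]{CL14} singled out this surface in three ways: by its mean curvature, by its second fundamental form, and as an embedded Hamiltonian stationary surface. Our purpose is to prove all three results using only the Gauss and Weingarten formulas and calculus on a compact surface.

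\begin{theorem}\label{ThH}
A compact Lagrangian self-shrinker $\phi:M^2\to\C^2$ on which $|H|^2-2$ does not change sign is the Clifford torus. This applies if $|H|^2$ is constant, if $|H|^2\leq 2$, or if $|H|^2\geq 2$.
\end{theorem}

The proof in \cite{CL14} shows that $\phi$ is spherical and then quotes theorems of Smoczyk \cite{Sm05} and of Urbano. We keep its first step. We then use the parallel tangent field $J\phi$, which also appears in Li and Wang \cite{LiWa17} and in Li, Wei and Xing \cite{LWX26}. The former authors integrate the structure equations in coordinates, and the latter appeal to the classification in \cite{CHW18}. Here we simply exhibit the two complex lines that contain the circles.

The second result of \cite{CL14} says that a compact orientable Lagrangian self-shrinker with $|\sigma|^2\leq2$ is a torus with $|\sigma|^2\equiv2$, and that it is the Clifford torus if its Gauss curvature does not change sign. The last hypothesis was conjectured there to be superfluous, and Li and Wang \cite{LiWa17} confirmed this. Their proof is the simplest one we know of. It first obtains $|\sigma|^2\equiv 2$ as in \cite{CL14}, from the Gauss-Bonnet Theorem and Smoczyk's theorem that there are no Lagrangian self-shrinking spheres. It continues with a Simons-type identity and a case analysis of $\nabla\sigma$ at a point nearest to the origin. None of these ingredients is needed, and the bound has only to be assumed at one point.

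\begin{theorem}\label{ThS}
Let $\phi:M^2\to\C^2$ be a compact Lagrangian self-shrinker and let $p$ be a point where $|\phi|$ attains its maximum. If $|\sigma|^2(p)\leq2$, then $\phi$ is the Clifford torus. In particular, $|\sigma|^2\leq2$ on $M$ implies that $\phi$ is the Clifford torus and $|\sigma|^2\equiv2$.
\end{theorem}

Looking at a farthest point is a classical device; for self-shrinking hypersurfaces contained in a ball, see Pigola and Rimoldi \cite{PR14}. Extrema of $|\phi|$ are also used in \cite{LiWa17}, but there through the vanishing of $\nabla^\bot H$. What we add is the pointwise identity (\ref{key}), which writes $|\sigma|^2-2$ as a sum of squares minus a second derivative of $|\phi|^2$.

Recall that a Lagrangian immersion is {\em Hamiltonian stationary} when $\dv JH=0$, where $J$ is multiplication by $i$.

\begin{theorem}\label{ThE}
A compact, embedded, Hamiltonian stationary Lagrangian self-shrinker $\phi:M^2\to\C^2$ is the Clifford torus.
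\end{theorem}

In \cite{CL14} this is deduced from the classification of Hamiltonian stationary self-similar surfaces \cite{CL10} and from the deep fact that the Klein bottle has no Lagrangian embedding in $\C^2$ \cite{Nm09}. We use neither: when $|\phi|$ is not constant, we locate a double point directly.

The paper \cite{CL14} also contains a result without the Lagrangian hypothesis, Theorem A, obtained by rescaling the gap theorem of Simons, Lawson and Chern-do Carmo-Kobayashi for minimal submanifolds of spheres. We do not reprove it. For Lagrangian immersions, however, our argument gives its Corollary A with no assumption on $H$, and with the bound $(3n-4)/(2n-3)$ relaxed to $2$.

\begin{corollary}\label{CorN}
If $\phi:M^n\to\C^n$, $n\geq2$, is a compact Lagrangian self-shrinker with $|\sigma|^2\leq2$, then $n=2$ and $\phi$ is the Clifford torus.
\end{corollary}

\section{Preliminaries}

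Let $\phi:M^n\to\R^m$ be a self-shrinker. We write $D$, $\nabla$ and $\nabla^\bot$ for the Euclidean, Levi-Civita and normal connections, and $A$ for the shape operator. Put $f=|\phi|^2/2$. Its gradient $T=\nabla f$ is the tangent part of $\phi$, so that (\ref{self}) reads $\phi=T-H$. Differentiating along a tangent vector $v$ gives
\begin{equation}\label{first}
\nabla_vT=v-A_Hv,\qquad \nabla^\bot_vH=\sigma(v,T).
\end{equation}
The first equation says that
\begin{equation}\label{hess}
\Hess f(v,v)=|v|^2-\langle\sigma(v,v),H\rangle,\qquad \triangle f=n-|H|^2 .
\end{equation}

Suppose that $\phi:M^n\to\C^n$ is also Lagrangian, that is, $J$ maps tangent spaces onto normal spaces. Then an orthonormal tangent basis is a unitary basis of $\C^n$. Since $J$ commutes with $D$, we have $\nabla_v(J\xi)=J\nabla^\bot_v\xi$ for normal fields $\xi$, and $\langle\sigma(u,v),Jw\rangle$ is symmetric in $u,v,w$.

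Now let $n=2$. Where $H\neq0$, set $h=|H|$ and take a local orthonormal tangent frame $e_1,e_2$ with $H=hJe_1$. By the symmetry just recalled, there are functions $a,b,c$ such that
\begin{equation}\label{abc}
\begin{aligned}
\sigma(e_1,e_1)&=aJe_1+cJe_2,\\
\sigma(e_1,e_2)&=cJe_1+bJe_2,\\
\sigma(e_2,e_2)&=bJe_1-cJe_2,
\end{aligned}
\qquad\qquad a+b=h.
\end{equation}
Hence $|\sigma|^2=a^2+3b^2+4c^2=(a-b)^2+4c^2+2hb$. On the other hand, (\ref{hess}) gives $\Hess f(e_2,e_2)=1-hb$. Therefore
\begin{equation}\label{key}
|\sigma|^2-2=(a-b)^2+4c^2-2\Hess f(e_2,e_2).
\end{equation}

\section{The model tori}

The Clifford torus $(s,t)\mapsto(e^{is},e^{it})$ is a Hamiltonian stationary Lagrangian self-shrinker with $|\phi|^2=|H|^2=|\sigma|^2=2$.

It belongs to the family of Lee-Wang tori \cite{LW10,CL10}, which plays no logical role below but motivates the proof of Theorem \ref{ThE}. For rational numbers $\lambda\geq\mu>0$ with $\lambda+\mu=1$, these are the Hamiltonian stationary Lagrangian self-shrinkers
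\[
\Psi(s,t)=\left(\frac{\cos s}{\sqrt\lambda}\,e^{i\lambda t},\ \frac{\sin s}{\sqrt\mu}\,e^{i\mu t}\right).
\]
If $Q={\rm diag}(\lambda,\mu)$, then $\Psi$ lies in the ellipsoid $\langle Qz,z\rangle=1$ and is swept out by an ellipse moving under the unitary group $e^{itQ}$. We shall recover both $Q$ and the ellipse from the hypothesis of Theorem \ref{ThE}.

The case $\lambda=1/2$ is the Clifford torus. As Li and Wang observed \cite[Remark 1.3]{LiWa17}, $\max|\sigma|^2$ tends to $2$ as $\lambda\to1/2$, so the constant in Theorem \ref{ThS} cannot be increased.

\section{Proof of the results}

\begin{proof}[Proof of Theorem \ref{ThH}]
By (\ref{hess}), $\triangle f=2-|H|^2$ does not change sign. As $M$ is compact, $f$ is constant. Thus $T=0$, $H=-\phi$ and $|\phi|^2=|H|^2=2$.

Since $\phi$ is normal, $X=J\phi/\sqrt2$ is a unit tangent field, and $H=\sqrt2\,JX$. Complete $X$ locally to an orthonormal tangent frame $X,Y$. The derivative $D_vX=Jv/\sqrt2$ is normal, so $X$ is parallel, and hence so is $Y$. Using $\sigma(Y,Y)=H-\sigma(X,X)$ we get
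\[
D_XX=D_YY=JX/\sqrt2,\qquad D_XY=D_YX=JY/\sqrt2 .
\]
The fields $u_\pm=X\pm Y$ therefore satisfy $D_Xu_\pm=\pm D_Yu_\pm=Ju_\pm/\sqrt2$, so the orthogonal complex lines $\C u_+$ and $\C u_-$ are locally constant. Changing the sign of $Y$ only interchanges them, so we obtain one fixed pair of lines, which we take as coordinate axes. Both components of
\[
\phi=-Ju_+/\sqrt2-Ju_-/\sqrt2
\]
have length one. So $\phi$ is a local diffeomorphism from the compact surface $M$ to $\s^1\times\s^1$, that is, a finite covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThS}]
At $p$ we have $T=0$ and $\Hess f\leq0$. In particular $h=|\phi|>0$ at $p$, so (\ref{key}) holds there. Its left side is nonpositive, while each of the three terms on the right is nonnegative. They all vanish, so $a=b=h/2$ and $hb=1$, which gives $|\phi(p)|^2=h^2=2$. Consequently $|H|^2\leq|\phi|^2\leq2$ on $M$, and Theorem \ref{ThH} applies.
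\end{proof}

\begin{proof}[Proof of Theorem \ref{ThE}]
By (\ref{hess}) and Theorem \ref{ThH}, it is enough to show that $|\phi|$ is constant. The open set $U=\{H\neq0\}$ is not empty, since it contains the maximum points of $|\phi|$. On $U$ we use the frame of (\ref{abc}).

{\em Step 1: the derivatives of the frame.} By (\ref{first}), $\nabla_v(JH)=J\sigma(v,T)$. Taking the trace gives $\dv JH=\langle JH,T\rangle$. This vanishes by hypothesis, so on $U$ there is a locally defined function $t$ with
\[
T=te_2,\qquad \phi=te_2-hJe_1 .
\]
Write $\nabla_ve_1=\omega(v)e_2$, so that $\nabla_ve_2=-\omega(v)e_1$. The equation $\nabla_v(he_1)=-tJ\sigma(v,e_2)$ gives
\[
e_1(h)=tc,\qquad e_2(h)=tb,\qquad h\,\omega(e_1)=tb,\qquad h\,\omega(e_2)=-tc,
\]
and the $e_1$-component of $\nabla_v(te_2)=v-A_Hv$ gives
\[
t\,\omega(e_1)=ha-1,\qquad t\,\omega(e_2)=hc .
\]
Eliminating $\omega$ we find $(h^2+t^2)c=0$ and
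\begin{equation}\label{rel}
ah^2-bt^2=h .
\end{equation}
Hence $c=\omega(e_2)=e_1(h)=0$, and
\begin{equation}\label{frame}
D_{e_1}e_1=\frac{tb}{h}\,e_2+aJe_1,\qquad D_{e_2}e_1=bJe_2,\qquad D_{e_2}e_2=bJe_1 .
\end{equation}

{\em Step 2: a constant matrix.} Consider the tangent field $W=e_1/h=-JH/|H|^2$. At each point of $U$, let $B$ be the complex linear endomorphism of $\C^2$ such that $Bv=D_vW$ for all tangent vectors $v$. By Step 1, its matrix in the unitary basis $e_1,e_2$ is
\[
\begin{pmatrix} ia/h & -tb/h^2\\ tb/h^2 & ib/h\end{pmatrix}.
\]
So $B$ is skew-Hermitian with trace $i$. As $\phi$ has coordinates $(-ih,t)$ in this basis, (\ref{rel}) shows that $B\phi=W$. Differentiating this equality and using $D_vW=Bv$, we get $(D_vB)\phi=0$. Now $D_vB$ is skew-Hermitian, has trace zero, and kills the nonzero vector $\phi$. Both of its eigenvalues vanish, so $D_vB=0$.

Thus $B$ is constant on each component of $U$. On such a component $1/h=|B\phi|$ is bounded, so the component is closed in $M$. It follows that $U=M$. The constant Hermitian matrix $Q=-iB$ satisfies on $M$
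\begin{equation}\label{Q}
iQ\phi=W,\qquad Q\phi=\phi^\bot/|\phi^\bot|^2,\qquad \langle Q\phi,\phi\rangle=1 .
\end{equation}

{\em Step 3: a double point.} Suppose that $r=\min|\phi|$ is smaller than $R=\max|\phi|$; note that $r>0$ by (\ref{Q}). At a critical point of $f$, (\ref{Q}) reads $Q\phi=\phi/|\phi|^2$. So the eigenvalues of $Q$ are $\lambda=r^{-2}$ and $\mu=R^{-2}$, with $\lambda>\mu>0$. Choose $q\in M$ with $|\phi(q)|=r$ and put $w=e_2(q)$. Then $\phi(q)=-rJe_1(q)$ is an eigenvector for $\lambda$, and hence $w$ is an eigenvector for $\mu$. We travel from $\phi(q)$ to $-\phi(q)$ in two ways.

First, the flow $\psi_s$ of $W$ satisfies $\phi\circ\psi_s=e^{isQ}\phi$ by (\ref{Q}). The point $q'=\psi_{\pi/\lambda}(q)$ therefore has image $-\phi(q)$, and its tangent plane contains $e^{i\theta}w$, where $\theta=\pi\mu/\lambda\in(0,\pi)$.

Second, let $\alpha:\R\to M$ be the unit speed curve that is everywhere orthogonal to $e_1$ and leaves $q$ with velocity $w$. Along it take $e_2=\alpha'$. By (\ref{frame}), $e_2'=bJe_1$ and $(Je_1)'=-be_2$, so the real plane $P$ spanned by $e_2$ and $Je_1$ is constant. This plane contains $\phi=te_2-hJe_1$. Hence $\phi\circ\alpha$ moves with unit speed, for all time, along the ellipse $\{z\in P:\langle Qz,z\rangle=1\}$. It reaches $-\phi(q)$ at some point $q''\in M$, and by the central symmetry of the ellipse the tangent plane at $q''$ contains $w$.

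Since $\phi$ is injective, $q'=q''$. The tangent plane at this point contains $w$ and $e^{i\theta}w$, so it is a complex line. This contradicts the Lagrangian condition. Therefore $|\phi|$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorN}]
By Theorem \ref{ThS}, we only have to exclude $n\geq3$. At a maximum point of $|\phi|$ we have $h=|H|=|\phi|>0$. Choose an orthonormal tangent basis there with $H=hJe_1$, and put $b_j=\langle\sigma(e_j,e_j),Je_1\rangle$ and $s=b_2+\dots+b_n$, so that $b_1=h-s$. Since $\Hess f\leq 0$, (\ref{hess}) gives $hs\geq n-1$. By the symmetry of $\langle\sigma(\cdot,\cdot),J\cdot\rangle$, each $b_j^2$ with $j\geq2$ occurs three times in $|\sigma|^2$. With $k=\sqrt{(n+2)/(n-1)}$ we obtain
\[
|\sigma|^2\geq(h-s)^2+\frac{3s^2}{n-1}=(h-ks)^2+2(k-1)hs\geq2\sqrt{n^2+n-2}-2(n-1),
\]
and the right side exceeds $2$ when $n\geq3$.
\end{proof}

\end{document}
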